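\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\ci}{\mathrm{i}}
\newcommand*{\di}{\mathrm{d}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\intR}{\int_{-\infty}^{\infty}\di t\,}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks

\begin{document}

\title{\LARGE Multivariate Trace Inequalities without Complex Interpolation}
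\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the multivariate Araki-Lieb-Thirring and Golden-Thompson
inequalities of Sutter, Berta and Tomamichel. They are obtained in their original logarithmic
form and for all Schatten norms. Earlier proofs start from Hirschman's refinement of the
three-lines theorem and lift it to matrices, either by Stein interpolation or by antisymmetric
tensor powers and log-majorization. Our proof needs none of these tools, nor any other complex
function theory. It combines one Fourier integral, a singular value decomposition and the
Weierstrass approximation theorem. As an application, we write the gap in the averaged trace form
of the multivariate Golden-Thompson inequality as a sum of squares.
\end{abstract}


\section{Introduction}

A trace inequality typically controls what is lost when matrices are rearranged as though they
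commuted. The standard example is the \emph{Golden-Thompson (GT) inequality}~\cite{golden,thompson},
\begin{align}
\tr \exp(H_1+H_2) \leq \tr \exp(H_1)\exp(H_2)
\end{align}
for Hermitian $H_1$ and $H_2$. It is a limit of the \emph{Araki-Lieb-Thirring (ALT)
inequality}~\cite{LT,araki}, and Lieb found a version for three matrices~\cite{lieb}.

Sutter, Berta and Tomamichel~\cite{SBT} removed the restriction on the number of matrices. Their
bounds involve the probability densities
\begin{align}\label{eq_beta}
\beta_r(t) := \frac{\sin(\pi r)}{2r\bigl(\cosh(\pi t)+\cos(\pi r)\bigr)} \quad (0<r<1)
\qquad\textnormal{and}\qquad
\beta_0(t) := \frac{\pi}{2\bigl(\cosh(\pi t)+1\bigr)} \,,
\end{align}
together with the point mass $\beta_1$ at $t=0$. Their main result~\cite[Theorem~3.2]{SBT} is that
positive semi-definite matrices $A_1,\dots,A_n$ obey
\begin{align}\label{eq_ALT}
\log \norm{ \left| \prod_{k=1}^n A_k^r \right|^{\frac1r} }_p
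\leq \intR \beta_r(t) \log \norm{ \prod_{k=1}^n A_k^{1+\ci t} }_p
\end{align}
whenever $r\in(0,1]$ and $p\geq 1$. Here $|X|=(X^\dagger X)^{1/2}$, the Schatten norm $\norm{X}_p$
is the $\ell^p$-norm of the singular values of $X$, and the conventions are $0^z=0$ and
$\log 0=-\infty$. For Hermitian $H_1,\dots,H_n$ the limit $r\to0$ gives~\cite[Corollary~3.3]{SBT}
\begin{align}\label{eq_GT}
\log \norm{ \exp\left(\sum_{k=1}^n H_k\right) }_p
\leq \intR \beta_0(t) \log \norm{ \prod_{k=1}^n \exp\bigl((1+\ci t)H_k\bigr) }_p \,.
\end{align}

We know of two routes to these inequalities. Both begin with Hirschman's version of the
three-lines theorem~\cite{hirschman}, which rests on a conformal map and on the subharmonicity of
$\log|f|$ for holomorphic $f$. The proof in~\cite{SBT}, following~\cite{JRSWW}, lifts this scalar
result to matrices by Stein's method~\cite{stein}. That step needs an analytic family of dual
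operators and H\"older's inequality for Schatten norms of varying order. Hiai, K\"onig and
Tomamichel~\cite{HKT} gave a shorter argument for the operator norm. They then reached all
unitarily invariant norms through antisymmetric tensor powers and a theory of log-majorization
with integral averages. (The pinching method of~\cite{SBT} gives only a supremum over phases in
place of the integral.)

In this article we prove~\eqref{eq_ALT} and~\eqref{eq_GT} directly; see Theorem~\ref{thm_ALT} and
Corollary~\ref{cor_GT}. The entries of $G(z)=\prod_k A_k^z$ are finite sums of exponentials, so a
single Fourier integral expresses $G(r)$ as an average of the matrices $G(\ci t)$ and
$G(1+\ci t)$. The rest takes two steps.
\begin{enumerate}
\item We read this linear identity along the diagonal, in bases of singular vectors of $G(r)$.
The triangle inequality then gives~\eqref{eq_ALT} without the logarithms, for all $p$ at once.
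\item We multiply $G$ by an explicit scalar weight that nearly cancels $\norm{G(1+\ci t)}_p$, and
apply the first step to the product. This puts the logarithm inside the integral.
\end{enumerate}
Singular matrices and the case $p=\infty$ need no separate treatment.

The ingredients have a history. The averaging identity is a case of the Poisson formula for a
strip~\cite{widder}. Kosaki~\cite{kosaki} used that formula to prove norm inequalities of Heinz
type, and Bhatia and Parthasarathy~\cite{BP} used the corresponding Fourier transforms for the
same purpose. The top pair of singular vectors serves as a test pair in~\cite[Appendix~A]{HKT};
we use all pairs. Passing from an arithmetic to a geometric mean by an exponential weight is a
classical device in the theory of Szeg\H{o}'s theorem and of function
algebras~\cite{AS,HL}. Our contribution is to observe that these devices, used in this order, make
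interpolation and majorization unnecessary.

Section~\ref{sec_fourier} contains the proof, apart from the evaluation of the Fourier integral,
which is done by real methods in Appendix~\ref{app_fourier}. Section~\ref{sec_app} gives an
application and is not needed for~\eqref{eq_ALT} or~\eqref{eq_GT}.


\section{Trace inequalities via Fourier averaging}\label{sec_fourier}

All matrices are complex and of size $d\times d$, and $p\in[1,\infty]$.

\subsection{The Fourier averaging method}

The only property of $\beta_r$ needed for~\eqref{eq_ALT} is the following classical integral.

\begin{lemma}\label{lem_fourier}
For $r\in(0,1)$ and $\lambda\in\R$,
\begin{align}\label{eq_fourier}
r\intR \beta_r(t)\, e^{\ci\lambda t} = \frac{\sinh(r\lambda)}{\sinh\lambda}\,,
\end{align}
where the quotient means $r$ if $\lambda=0$. In particular, $\beta_r$ has total mass one.
\end{lemma}

See Appendix~\ref{app_fourier} for a proof. An \emph{exponential sum} is a finite sum
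$\sum_m c_m e^{\lambda_m z}$ with $c_m\in\C$ and $\lambda_m\in\R$. Such a sum is bounded on the
strip $S:=\{z\in\C : 0\leq\re z\leq1\}$. Let $\cA$ be the set of uniform limits on $S$ of
exponential sums. It is an algebra of bounded continuous functions and is closed under uniform
limits. By the exponential series, $F\in\cA$ therefore implies $e^F\in\cA$.

\begin{lemma}[Averaging identity]\label{lem_average}
For $F\in\cA$ and $r\in(0,1)$,
\begin{align}\label{eq_average}
F(r) = (1-r)\intR \beta_{1-r}(t)\,F(\ci t) + r\intR \beta_r(t)\,F(1+\ci t)\,.
\end{align}
\end{lemma}

\begin{proof}
Both sides are linear in $F$ and continuous under uniform limits, so it suffices to take
$F(z)=e^{\lambda z}$. By Lemma~\ref{lem_fourier} the right-hand side is then
\[
\frac{\sinh((1-r)\lambda)}{\sinh\lambda} + e^{\lambda}\,\frac{\sinh(r\lambda)}{\sinh\lambda}
= e^{r\lambda}\,. \qedhere
\]
\end{proof}

\subsection{First step: the inequality without logarithms}

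The diagonal part of a matrix $X$ is the average of $DXD$ over the $2^d$ diagonal matrices $D$
with diagonal entries $\pm1$. The triangle inequality thus gives the familiar pinching bound
\begin{align}\label{eq_pinch}
\norm{\diag\bigl(|X_{11}|,\dots,|X_{dd}|\bigr)}_p
= \norm{\diag(X_{11},\dots,X_{dd})}_p \leq \norm{X}_p\,.
\end{align}

\begin{proposition}\label{prop_linear}
Let $K$ be a matrix with entries in $\cA$ such that $\norm{K(\ci t)}_\infty\leq1$ for all
$t\in\R$. For every $r\in(0,1)$,
\begin{align}\label{eq_linear}
\norm{|K(r)|^{\frac1r}}_p \leq \intR \beta_r(t)\,\norm{K(1+\ci t)}_p\,.
\end{align}
\end{proposition}

\begin{proof}
Multiplying $K$ on the left and right by constant unitaries changes neither the hypotheses nor
the claim. By the singular value decomposition we may therefore assume that
$K(r)=\diag(a_1^r,\dots,a_d^r)$ with $a_j\geq0$. If $a_j>0$, then $F(z):=a_j^{-z}K_{jj}(z)$ lies in
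$\cA$ and satisfies $F(r)=1$ and $|F(\ci t)|\leq1$. Lemma~\ref{lem_average} gives
\begin{align}\label{eq_entry}
1\leq (1-r)+\frac{r}{a_j}\intR\beta_r(t)\,|K_{jj}(1+\ci t)|\,,
\qquad\textnormal{that is,}\qquad
a_j\leq \intR\beta_r(t)\,|K_{jj}(1+\ci t)|\,.
\end{align}
The last bound also holds if $a_j=0$. Now take the $\ell^p$-norm over $j$, move it inside the
integral by the triangle inequality, and apply~\eqref{eq_pinch} to $X=K(1+\ci t)$.
\end{proof}

\subsection{Second step: a weight with prescribed modulus}

A \emph{real trigonometric polynomial} is a real-valued finite linear combination of functions
$e^{\ci\lambda t}$ with $\lambda\in\R$. Equivalently, it has the form
\begin{align}\label{eq_trig}
h(t)=c_0+\sum_{m=1}^M c_m\cos(\lambda_m t+\tau_m)
\qquad\textnormal{with } c_m,\tau_m\in\R \textnormal{ and } \lambda_m>0\,.
\end{align}

\begin{lemma}\label{lem_weight}
For every real trigonometric polynomial $h$ there is a function $w\in\cA$ such that, for all
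$t\in\R$ and $r\in(0,1)$,
\begin{align}\label{eq_weight}
|w(\ci t)|=1\,,\qquad |w(1+\ci t)|=e^{-h(t)}\,,\qquad
|w(r)|^{\frac1r}=\exp\left(-\intR\beta_r(t)\,h(t)\right).
\end{align}
\end{lemma}

\begin{proof}
Write $h$ as in~\eqref{eq_trig} and put $w:=e^{-\varphi}$, where
\begin{align}
\varphi(z):=c_0z+\sum_{m=1}^M c_m\,\frac{\sinh(\lambda_m z+\ci\tau_m)}{\sinh\lambda_m}\,.
\end{align}
Both $e^{-c_0z}$ and $\varphi(z)-c_0z$ are exponential sums, so $w\in\cA$. Since
$\re\sinh(a+\ci b)=\sinh a\,\cos b$ for real $a$ and $b$, we have
\begin{align}
\re\varphi(x+\ci t)=c_0x+\sum_{m=1}^M c_m\,\frac{\sinh(\lambda_m x)}{\sinh\lambda_m}\,
\cos(\lambda_m t+\tau_m)\,.
\end{align}
This is $0$ for $x=0$ and $h(t)$ for $x=1$. At the point $z=r$ it equals
$r\int\di t\,\beta_r(t)h(t)$, by Lemma~\ref{lem_fourier} applied to each term of~\eqref{eq_trig}.
\end{proof}

\subsection{Main results and proofs via Fourier averaging}

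\begin{theorem}[Multivariate ALT inequality]\label{thm_ALT}
Inequality~\eqref{eq_ALT} holds for all $p\in[1,\infty]$, all $r\in(0,1]$ and any finite sequence
$A_1,\dots,A_n$ of positive semi-definite matrices.
\end{theorem}

\begin{proof}
For $r=1$ the two sides coincide, so let $r<1$. Put $G(z):=\prod_{k=1}^n A_k^z$. Each factor has
the form $\sum_{a>0}a^zP_a$, where $P_a$ is the spectral projection for the eigenvalue $a$. Hence
the entries of $G$ are exponential sums, and $\norm{G(\ci t)}_\infty\leq1$.

Fix $\eps>0$. The matrices $G(1+\ci t)$ lie in a compact ball. On this ball the Weierstrass
theorem approximates the continuous function $X\mapsto\log(\norm{X}_p+\eps)+\eps/2$ to within
$\eps/2$ by a real polynomial in the real and imaginary parts of the entries of $X$. Substituting
$X=G(1+\ci t)$ into this polynomial yields a real trigonometric polynomial $h$ with
\begin{align}\label{eq_approx}
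0\leq h(t)-\log\bigl(\norm{G(1+\ci t)}_p+\eps\bigr)\leq\eps \qquad\textnormal{for all } t\in\R\,.
\end{align}
Take $w$ from Lemma~\ref{lem_weight} and set $K:=wG$. By~\eqref{eq_weight} and~\eqref{eq_approx}
we have $\norm{K(\ci t)}_\infty\leq1$ and $\norm{K(1+\ci t)}_p\leq1$.
Proposition~\ref{prop_linear} thus gives
$|w(r)|^{1/r}\,\bigl\lVert|G(r)|^{1/r}\bigr\rVert_p\leq1$, and so
\begin{align}
\log\norm{|G(r)|^{\frac1r}}_p \leq \intR\beta_r(t)\,h(t)
\leq \eps+\intR\beta_r(t)\log\bigl(\norm{G(1+\ci t)}_p+\eps\bigr)\,.
\end{align}
As $\eps\searrow0$ the logarithms on the right are uniformly bounded above and decrease to
$\log\norm{G(1+\ci t)}_p$. Monotone convergence gives~\eqref{eq_ALT}.
\end{proof}

As in~\cite{SBT}, the GT inequality follows by sending $r$ to zero.

\begin{corollary}[Multivariate GT inequality]\label{cor_GT}
Inequality~\eqref{eq_GT} holds for all $p\in[1,\infty]$ and any finite sequence $H_1,\dots,H_n$ of
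Hermitian matrices.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm_ALT} to $A_k=e^{H_k}$ and write $H:=\sum_kH_k$. Since
$G(r)^\dagger G(r)=\id+2rH+O(r^2)$, we find
\begin{align}
|G(r)|^{\frac1r}=\exp\left(\frac{1}{2r}\log\bigl(G(r)^\dagger G(r)\bigr)\right)
=\exp\bigl(H+O(r)\bigr)\longrightarrow e^H \qquad (r\searrow0)\,.
\end{align}
The function $t\mapsto\log\norm{G(1+\ci t)}_p$ is bounded, because $G(1+\ci t)$ and its inverse
are. Moreover,
\begin{align}\label{eq_dominate}
\lim_{r\searrow0}\beta_r(t)=\beta_0(t) \qquad\textnormal{and}\qquad
\beta_r(t)\leq\frac{\pi}{2\cosh(\pi t)}\quad\textnormal{for } r\leq\tfrac12\,.
\end{align}
By dominated convergence, the right-hand side of~\eqref{eq_ALT} tends to that of~\eqref{eq_GT}.
\end{proof}

We add two remarks. First, the proofs use only that $\norm{\cdot}_p$ is a unitarily invariant norm
and that it is increasing in the entries of a nonnegative diagonal matrix. Every unitarily
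invariant norm has the latter property~\cite[Chapter~IV]{bhatia}. The same proofs therefore
give~\eqref{eq_ALT} and~\eqref{eq_GT} for all such norms, a result of~\cite{HKT}.

Second, any square matrix $L$ satisfies
$\lVert e^L\rVert_p\leq\lVert e^{(L+L^\dagger)/2}\rVert_p$~\cite[Theorem~IX.3.1]{bhatia}. For
arbitrary square matrices $L_k$, take $L=\sum_kL_k$ and apply Corollary~\ref{cor_GT} to
$H_k=(L_k+L_k^\dagger)/2$. This gives the non-Hermitian extension~\cite[Theorem~3.5]{SBT}.


\section{An application: a sum-of-squares identity}\label{sec_app}

Let $H_1,\dots,H_n$ be Hermitian, and keep the notation $H=\sum_kH_k$ and
$G(z)=\prod_ke^{zH_k}$. For $p=2$, inequality~\eqref{eq_GT} and the concavity of the logarithm give
\begin{align}\label{eq_traceform}
\tr e^{2H}\leq\intR\beta_0(t)\,\norm{G(1+\ci t)}_2^2\,.
\end{align}
After rescaling, this is the GT inequality for $n=2$ and Lieb's inequality for
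$n=3$~\cite[Lemma~3.4]{SBT}. For $n=4$ it is the form used to strengthen the monotonicity of the
relative entropy in~\cite[Theorem~4.1]{SBT}. Because Lemma~\ref{lem_average} is an identity, we can
compute the gap in~\eqref{eq_traceform} exactly.

\begin{theorem}\label{thm_sos}
With $\alpha(t):=\frac{\pi}{2}\bigl(\cosh(\pi t)-1\bigr)^{-1}$, we have
\begin{multline}\label{eq_sos}
\intR\beta_0(t)\,\norm{G(1+\ci t)}_2^2-\tr e^{2H}\\
=\intR\beta_0(t)\,\bigl\lVert G(1+\ci t)-e^{(1+\ci t)H}\bigr\rVert_2^2
+\intR\alpha(t)\,\bigl\lVert\bigl(G(\ci t)-e^{\ci tH}\bigr)e^H\bigr\rVert_2^2\,.
\end{multline}
\end{theorem}

\begin{proof}
Let $Z:=\tr e^{2H}$. The exponential sum $F(z):=\tr\bigl(e^{(2-z)H}G(z)\bigr)-Z$ satisfies
$F(0)=0$, and also $F'(0)=0$ because $G'(0)=H$. Expanding the squares, and using that $G(\ci t)$
is unitary, we get
\begin{align}
\bigl\lVert G(1+\ci t)-e^{(1+\ci t)H}\bigr\rVert_2^2
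&=\norm{G(1+\ci t)}_2^2-Z-2\re F(1+\ci t)\,,\\
\bigl\lVert\bigl(G(\ci t)-e^{\ci tH}\bigr)e^H\bigr\rVert_2^2&=-2\re F(\ci t)\,.
\end{align}
Since $\beta_0$ has mass one by~\eqref{eq_dominate}, it remains to show that
\begin{align}\label{eq_limit}
0=\intR\alpha(t)\,F(\ci t)+\intR\beta_0(t)\,F(1+\ci t)\,.
\end{align}
Divide~\eqref{eq_average} by $r$ and let $r\searrow0$. The left-hand side tends to $F'(0)=0$. The
kernel
\begin{align}
\frac{1-r}{r}\,\beta_{1-r}(t)=\frac{\sin(\pi r)}{2r\bigl(\cosh(\pi t)-\cos(\pi r)\bigr)}
\end{align}
is at most $\alpha(t)$ and tends to $\alpha(t)$ for $t\neq0$. The product $\alpha(t)F(\ci t)$ is
integrable, as $F(\ci t)$ is bounded and is $O(t^2)$ near $t=0$. Together
with~\eqref{eq_dominate}, dominated convergence now gives~\eqref{eq_limit}.
\end{proof}

It follows that~\eqref{eq_traceform} is an equality exactly when
$\prod_ke^{\ci tH_k}=e^{\ci tH}$ for all real $t$. This condition is necessary by~\eqref{eq_sos}.
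It is sufficient because an exponential sum that vanishes on the imaginary axis vanishes
identically.


\section{Discussion}

The earlier proofs bring in the logarithm at the start, through subharmonicity, and must then
carry a nonlinear scalar inequality over to matrix norms. Here the passage to matrices comes
first, while the problem is still linear and the triangle inequality suffices. The logarithm
enters at the end, through one scalar weight.

The argument uses that matrices have finitely many eigenvalues. It does not replace the
Stein-Hirschman theorem for general analytic families, nor the methods behind the extensions to
von Neumann algebras~\cite{JL,hollands}. It also uses the triangle inequality. Thus the quasi-norms
with $p<1$, which lie outside the range of~\eqref{eq_ALT}, still have to be reached from the case
$p=\infty$ as in~\cite{HKT}. Finally, Theorem~\ref{thm_sos} concerns the averaged
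form~\eqref{eq_traceform} only. We have not determined the cases of equality in the logarithmic
form~\eqref{eq_GT}; see~\cite[Section~4]{hiai} for a discussion of that question.


\appendix

\section{Proof of Lemma~\ref{lem_fourier}}\label{app_fourier}

For $t\neq0$ let $\zeta:=e^{-\pi|t|}e^{\ci\pi r}$. The geometric series gives
\begin{align}
r\beta_r(t)=\im\frac{\zeta}{1+\zeta}=\sum_{k=1}^\infty(-1)^{k-1}\sin(k\pi r)\,e^{-k\pi|t|}\,.
\end{align}
The partial sums are at most $2|\zeta|/|1+\zeta|\leq2e^{-\pi|t|}/\sin(\pi r)$ in absolute value, so
we may integrate term by term:
\begin{align}\label{eq_series}
r\intR\beta_r(t)\,e^{\ci\lambda t}=\sum_{k=1}^\infty b_k\sin(k\pi r)\,,
\qquad b_k:=\frac{(-1)^{k-1}\,2k\pi}{k^2\pi^2+\lambda^2}\,.
\end{align}
Now let $g(x):=\sinh(\lambda x)/\sinh\lambda$, or $g(x):=x$ if $\lambda=0$. Then $g''=\lambda^2g$,
$g(0)=0$ and $g(1)=1$, so two integrations by parts show that
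$2\int_0^1\di x\,g(x)\sin(k\pi x)=b_k$. Hence~\eqref{eq_series} is the Fourier sine series of $g$
on $(0,1)$, evaluated at $r$. As $g$ is smooth, this series converges to $g(r)$. \qed


\begin{thebibliography}{99}

\bibitem{araki}
H.~Araki. On an inequality of Lieb and Thirring.
\emph{Lett. Math. Phys.} 19:167--170, 1990.

\bibitem{AS}
R.~Arens and I.~M. Singer. Generalized analytic functions.
\emph{Trans. Amer. Math. Soc.} 81:379--393, 1956.

\bibitem{bhatia}
R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BP}
R.~Bhatia and K.~R. Parthasarathy. Positive definite functions and operator inequalities.
\emph{Bull. London Math. Soc.} 32:214--228, 2000.

\bibitem{golden}
S.~Golden. Lower bounds for the Helmholtz function.
\emph{Phys. Rev.} 137:B1127--B1128, 1965.

\bibitem{HL}
H.~Helson and D.~Lowdenslager. Prediction theory and Fourier series in several variables.
\emph{Acta Math.} 99:165--202, 1958.

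\bibitem{hiai}
F.~Hiai. Log-majorization and matrix norm inequalities with application to quantum information.
arXiv:2402.16067, 2024.

\bibitem{HKT}
F.~Hiai, R.~K\"onig, and M.~Tomamichel. Generalized log-majorization and multivariate trace
inequalities. \emph{Ann. Henri Poincar\'e} 18:2499--2521, 2017. arXiv:1609.01999.

\bibitem{hirschman}
I.~I. Hirschman. A convexity theorem for certain groups of transformations.
\emph{J. Analyse Math.} 2:209--218, 1952.

\bibitem{hollands}
S.~Hollands. Trace- and improved data processing inequalities for von Neumann algebras.
arXiv:2102.07479, 2021.

\bibitem{JL}
M.~Junge and N.~LaRacuente. Multivariate trace inequalities, $p$-fidelity, and universal recovery
beyond tracial settings. arXiv:2009.11866, 2020.

\bibitem{JRSWW}
M.~Junge, R.~Renner, D.~Sutter, M.~M. Wilde, and A.~Winter. Universal recovery maps and
approximate sufficiency of quantum relative entropy.
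\emph{Ann. Henri Poincar\'e} 19:2955--2978, 2018.

\bibitem{kosaki}
H.~Kosaki. Arithmetic-geometric mean and related inequalities for operators.
\emph{J. Funct. Anal.} 156:429--451, 1998.

\bibitem{lieb}
E.~H. Lieb. Convex trace functions and the Wigner-Yanase-Dyson conjecture.
\emph{Adv. Math.} 11:267--288, 1973.

\bibitem{LT}
E.~H. Lieb and W.~Thirring. Inequalities for the moments of the eigenvalues of the Schr\"odinger
Hamiltonian and their relation to Sobolev inequalities. In \emph{Studies in Mathematical Physics},
pages 269--303. Princeton University Press, 1976.

\bibitem{stein}
E.~M. Stein. Interpolation of linear operators.
\emph{Trans. Amer. Math. Soc.} 83:482--492, 1956.

\bibitem{SBT}
D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate trace inequalities.
\emph{Commun. Math. Phys.} 352:37--58, 2017. arXiv:1604.03023.

\bibitem{thompson}
C.~J. Thompson. Inequality with applications in statistical mechanics.
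\emph{J. Math. Phys.} 6:1812--1813, 1965.

\bibitem{widder}
D.~V. Widder. Functions harmonic in a strip.
\emph{Proc. Amer. Math. Soc.} 12:67--72, 1961.

\end{thebibliography}

\end{document}
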